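\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Assume}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A Barrier to NP-Hardness in Random Decision Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider decision networks in which an adversary chooses the graph and the rewards are then drawn at random. Gamarnik, Goldberg and Weber showed that for Gaussian and uniform rewards the optimum can be approximated in polynomial time when the interactions are weak enough for correlations to decay. By analogy with counting problems, one might expect NP-hardness once correlation decay fails.

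We prove that NP-hardness never sets in, unless the polynomial hierarchy collapses. Suppose the entries of the reward tables are i.i.d.\ with an efficiently computable log-concave density. Then on every graph or hypergraph, for every number of actions and at every interaction strength, approximating the expected optimum to inverse polynomial accuracy is in $\mathrm{AM}\cap\mathrm{coAM}$. The same holds for the free energy at every temperature. Even the \emph{exact} optimality of solutions to most of a batch of sampled instances has an Arthur--Merlin proof. The results cover the Gaussian Edwards--Anderson spin glass on arbitrary graphs. In contrast, with i.i.d.\ Bernoulli tables the approximation problem is NP-hard.

The proof uses a finite version of Parisi--Sourlas dimensional reduction, with polynomial error, which we derive from scratch. It also gives Arthur--Merlin proofs of $(1+\epsilon)$-tight upper bounds on the volume of polytopes with exponentially many facets.
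\end{abstract}

\section{Introduction and literature review}

In a decision network each node of a graph selects one of finitely many actions, and the goal is to maximize a sum of rewards attached to the nodes and edges. The problem is NP-hard in the worst case, already for Ising spin glasses~\cite{Bar}. Gamarnik, Goldberg and Weber~\cite{GGW} asked how much of this hardness survives if the graph remains worst-case but the rewards are random.

Their answer has two parts. On the positive side, they gave approximation schemes based on correlation decay. For independent Gaussian rewards on graphs of maximum degree $\Delta$, their condition requires the node rewards to be larger than the edge rewards by a factor of order $\Delta^3$. For uniform rewards the factor is of order $\Delta^2$. On the negative side, they proved that for independent sets with exponential weights, approximating the expected optimum is NP-hard when $\Delta$ is large. No converse was given for the Gaussian and uniform models. They concluded by asking which distributions can be handled and, taking Bernoulli weights as an example, whether NP-hardness begins exactly where correlation decay ends.

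For counting problems the last question has a celebrated answer. The partition function of the hard-core model can be approximated up to the threshold for correlation decay on the tree~\cite{Wei}. Beyond it the problem is NP-hard~\cite{Sly}, even if only the free energy per node is required~\cite{SS}. For optimization with random weights, correlation decay has been studied for independent sets and matchings~\cite{GNS,LS}, and NP-hardness is known to survive random deletions in several problems~\cite{RS}. For Gaussian rewards there is strong evidence of hardness for restricted classes of algorithms~\cite{GMZ,HS}, and computing the partition function exactly is $\#$P-hard on average~\cite{GK}. To our knowledge it has remained open whether optimization with Gaussian rewards on a worst-case graph is NP-hard, either approximately or exactly.

In this paper we give a negative answer, unless the polynomial hierarchy collapses, for Gaussian and for all other efficiently computable log-concave rewards. No condition is placed on the graph or on the strength of the interactions. Lower bounds on the expected optimum are easy to prove: a verifier samples instances and a prover supplies good solutions. Our main result is that \emph{upper} bounds can be proved too, to any inverse polynomial accuracy. This excludes NP-hardness in the sense used in~\cite{GGW}, even under adaptive randomized reductions. It also excludes non-adaptive reductions to the exact solution of sampled instances. We complement this in two ways. Correlation decay does fail in the Gaussian model, so its failure does not bring NP-hardness. And log-concavity cannot be dropped, since Bernoulli rewards give an NP-hard problem.

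We do not give a polynomial time algorithm, and in view of~\cite{HS} we do not expect one for finding solutions in this generality. Our result is of the same kind as the barriers known for lattice problems~\cite{GG,CDLP}. For a single sequence of graphs, such as the complete graphs, the expected optimum can be given to the verifier as advice, in the manner of Feigenbaum and Fortnow~\cite{FF} (see also~\cite{BT}). Here the graph is part of the input, and the whole difficulty is to certify this number.

The proof has two ideas. The first is that relabeling the actions preserves the law of the rewards. This is the gauge symmetry of spin glasses~\cite{Nis}. We may therefore condition on the all-zero solution being optimal. The rewards for which this happens form a convex cone, and the expected optimum can be read off from a log-concave integral over this cone. Algorithms for such integrals~\cite{DFK} do not help, because membership in the cone is coNP-hard. A prover can exhibit facets of the cone, but can also hide them.

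The second idea is to estimate the integral by a quantity that is \emph{monotone} in the integrand for each fixed outcome of the verifier's coins. Hiding facets can then only weaken the prover's claim. Such an estimator comes from the dimensional reduction of Parisi and Sourlas~\cite{PS}, which relates a Gibbs measure to the ground state of a random field model in two more dimensions. Rigorous versions, proved by supersymmetry, are due to Klein, Landau and Perez~\cite{KLP} and to Albeverio, De Vecchi and Gubinelli~\cite{ADG}. The latter identify, for convex potentials, the one-point law of the solution of a stochastic equation in the plane. We need the ground state energy of a problem with polynomially many variables, with an error polynomial in the dimension. We prove such a statement directly by Gaussian integration by parts. The dual of the resulting convex program is the certificate.

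Section~\ref{sec:model} defines the model and Section~\ref{sec:main} states the results. Section~\ref{sec:red} proves the dimensional reduction formula. Section~\ref{sec:int} turns it into a protocol for integrals and volumes, which Section~\ref{sec:net} applies to decision networks. Section~\ref{sec:neg} treats the failure of correlation decay and the hardness of Bernoulli rewards. Open questions are in Section~\ref{sec:ccl}.

\section{Model description and notations}\label{sec:model}

A network $\G$ consists of a set $V$ of $n$ nodes, an action set $\chi=\{0,\ldots,T-1\}$ with $T\ge2$, a list $E$ of nonempty subsets of $V$, and a rational \emph{scale} $\sigma_e\in(0,1]$ for each $e\in E$. Singletons carry node rewards, pairs carry edge rewards, and larger sets are allowed. A solution is a vector $x\in\chi^V$, and its reward is $F(x)=\sum_{e\in E}\Phi_e(x_e)$, where $x_e$ is the restriction of $x$ to $e$. The network specifies for each $e$ one of two forms:
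\begin{align*}
\text{a \emph{table term}:}\quad&\Phi_e(x_e)=\sigma_e\,\xi_{e,x_e},\\
\text{a \emph{spin term}:}\quad&\Phi_e(x_e)=\sigma_e\,\xi_e\prod_{v\in e}(-1)^{x_v}.
\end{align*}
All the variables $\xi$ are independent with a common law $p$. Spin terms are allowed only when $T=2$ and $p$ is symmetric about $0$. The optimal value, and the free energy at inverse temperature $\beta$, are
\[
J=J_\infty=\max_xF(x),\qquad J_\beta=\frac1\beta\log\sum_xe^{\beta F(x)}.
\]
We take $\beta\ge1$, since higher temperatures are obtained by shrinking the scales. Except in Theorem~\ref{thm:hard}, $p$ is fixed and satisfies the following assumption.

\begin{Assume}\label{asm}
$p$ is a log-concave probability density on $\R$. Its value at a rational point $y$ can be computed to within $1/m$ in time polynomial in $m$ and the bit length of $y$.
\end{Assume}

\subsection{Examples}

\subsubsection{Uniform and Gaussian networks}
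In the two unconstrained models of~\cite{GGW}, $T=2$ and each edge has four i.i.d.\ centered uniform or Gaussian rewards. This is a table term. At each node one action has reward $0$ and the other has a centered uniform or Gaussian reward $h$. Subtracting $h/2$ from both gives a spin term, and changes neither the optimal solutions nor $\E J_\beta$. After rescaling, both models are covered for all values of their parameters.

\subsubsection{Spin glasses}
Gaussian spin terms on the edges of a graph give the Edwards--Anderson model. Adding singletons gives a random external field. Larger sets give multi-spin models with an arbitrary variance profile.

\subsubsection{Markov random fields}
Table terms give Markov random fields with any number of states and i.i.d.\ log-potentials, which may for example be exponential, Laplace or Gumbel. Here $J$ is the value of the most likely state and $J_1$ is the log-partition function.

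\subsection{Notations}

Let $d$ be the number of random variables, so that $\xi\in\R^d$ and $F(x)=F(x;\xi)=\ip{\alpha(x)}{\xi}$ for an explicit vector $\alpha(x)$. A coordinate of $\alpha(x)$ belonging to $e$ takes two values, either $\{0,\sigma_e\}$ or $\{\pm\sigma_e\}$. Hence $J_\beta(\xi)$ is convex and is $1$-Lipschitz in each coordinate. We have
\begin{equation}\label{eq:basic}
0\le J_\beta-J\le\frac{n\log T}{\beta},\qquad \Var J_\beta\le d\Var\xi_1,
\end{equation}
the second by the Efron--Stein inequality. The \emph{size} of $\G$ is $n+T+d$ plus the length of its description. The letter $g$ denotes a standard Gaussian vector in $\R^d$. Accuracy parameters lie in $(0,1]$, and $1/\epsilon$ is always given in unary.

A promise problem is in AM if a polynomial time verifier (Arthur), using public coins and a constant number of messages, can be convinced by an unbounded prover (Merlin) with probability at least $2/3$ on yes-instances and at most $1/3$ on no-instances. It is in coAM if this holds with the two cases exchanged. Two messages always suffice, and parallel repetition makes the error exponentially small~\cite{BM}. If $\mathrm{coNP}\subset\mathrm{AM}$, then the polynomial hierarchy collapses~\cite{BHZ}.

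A convex function is \emph{succinct} if it is given as
\[
U(y)=\max_{w\in\{0,1\}^m}\big(\ip{a_w}{y}+b_w\big),
\]
where a Boolean circuit computes the rational pair $(a_w,b_w)$ from $w$. Sums of polynomially many succinct functions are succinct. A \emph{succinct polytope} is a bounded set $\{y:\ip{a_w}{y}\le b_w\ \forall w\}$ with nonempty interior, given in the same way.

Arthur samples and reads real numbers to inverse polynomial precision. Each test he applies to them has an inverse polynomial margin and a polynomial Lipschitz constant, so we do not mention this rounding again.

\section{Main results}\label{sec:main}

\subsection{Log-concave rewards}

\begin{Theorem}\label{thm:value}
Under Assumption~\ref{asm}, the following problem is in $\mathrm{AM}\cap\mathrm{coAM}$. Given a network $\G$, $\beta\in[1,\infty]$, a number $s$ and an accuracy $\epsilon$, distinguish $\E J_\beta\le s$ from $\E J_\beta\ge s+\epsilon$.
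\end{Theorem}

The error $\epsilon$ is in the total reward, not in the reward per node. It can be made smaller than the typical gap between the best and the second best solution. This leads to a statement about exact optimization.

\begin{Theorem}\label{thm:exact}
Under Assumption~\ref{asm}, there are a polynomial $P$ and a constant-round public-coin protocol with the following property. Let $\delta\in(0,1)$ and $M\ge P(m/\delta)$. Let $\G_1,\ldots,\G_M$ be networks of size at most $m$ with all scales at least $1/m$. Their rewards are drawn independently and shown to both players, and Merlin proposes a solution for each network. Arthur runs in time polynomial in $M$, and:
\begin{enumerate}
\item[(a)] Merlin can propose optimal solutions and be accepted with probability at least $1-\delta$;
\item[(b)] whatever Merlin does, the probability that Arthur accepts while more than $\delta M$ of the solutions fail to be exactly optimal is at most $\delta$.
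\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor:barrier}
Under Assumption~\ref{asm}, the polynomial hierarchy collapses if SAT is decided with bounded error by a randomized polynomial time algorithm of either of the following kinds.
\begin{enumerate}
\item[(a)] The algorithm makes adaptive queries $(\G,\beta,\epsilon)$ to an arbitrary oracle that returns $\E J_\beta$ to within $\epsilon$.
\item[(b)] The algorithm makes non-adaptive queries $(\G,\xi)$ to an arbitrary oracle that returns an exactly optimal solution. In each query the scales are at least inverse polynomial, and the law of $\xi$ given $\G$ is $p^{\otimes d}$.
\end{enumerate}
\end{Corollary}

Part (a) shows that the hardness theorem of~\cite{GGW} for independent sets has no analogue for their Gaussian and uniform models. It also shows that the hardness of the free energy proved in~\cite{SS} has no analogue for the expected free energy of Gaussian spin glasses. Both conclusions assume that the hierarchy does not collapse.

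\subsection{Log-concave integrals and volumes}

The results above are derived from part (a) of the next theorem.

\begin{Theorem}\label{thm:int}
The following problems are in $\mathrm{AM}$.
\begin{enumerate}
\item[(a)] Given a succinct $U$, a bound $\Lambda\ge\max(1,\max_w|a_w|)$ in unary, $s$ and $\epsilon$, accept if $\log\E e^{-U(g)}\le s$ and reject if $\log\E e^{-U(g)}\ge s+\epsilon$.
\item[(b)] Given a succinct polytope $K$, $s>0$ and $\epsilon$, accept if $\vol K\le s$ and reject if $\vol K\ge(1+\epsilon)s$.
\end{enumerate}
\end{Theorem}

\subsection{Correlation decay and hardness}

Our last two results locate Theorem~\ref{thm:value} between correlation decay and NP-hardness. On a rooted tree with $T=2$, the cavity recursion of~\cite{GGW} is
\begin{equation}\label{eq:cav}
\begin{aligned}
B_u&=\Phi_u(1)-\Phi_u(0)+\sum_{v\text{ child of }u}\mu_{uv}(B_v),\\
\mu_{uv}(z)&=\max_{y\in\{0,1\}}\big(\Phi_{uv}(1,y)+yz\big)-\max_{y\in\{0,1\}}\big(\Phi_{uv}(0,y)+yz\big).
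\end{aligned}
\end{equation}
Correlation decay requires that the value at the root forget the values assigned to the leaves, in $L^1$, as the depth grows.

\begin{Theorem}\label{thm:nodecay}
There is a constant $c>0$ with the following property. Consider the Gaussian network on the $(\Delta-1)$-ary tree in which edge rewards are standard Gaussian and $\Phi_u(1)-\Phi_u(0)$ has standard deviation $\sigma$, where $10\sqrt\Delta\le\sigma\le c\Delta$. At every depth, the values of~\eqref{eq:cav} at the root obtained from all leaf values $0$ and from all leaf values $1$ differ by at least $1$ with probability at least $1/4$.
\end{Theorem}

\begin{Theorem}\label{thm:hard}
There are constants $T,\Delta$ and $q,\epsilon>0$ with the following property. For networks on graphs of maximum degree $\Delta$, with $T$ actions, no node rewards, and edge tables with i.i.d.\ Bernoulli$(q)$ entries, it is NP-hard to approximate $\E J$ to within $\epsilon n$.
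\end{Theorem}

\section{Dimensional reduction}\label{sec:red}

In this section we express $-\log\E e^{-U(g)}$ as the minimum of one random convex program.

\subsection{The variational problem}

Give the torus $\mathbb T=(\R/2\pi\Z)^2$ its uniform probability measure, and let $\HH=L^2(\mathbb T;\R^d)$. We complexify $\HH$ when convenient, with inner product antilinear in the first argument. The Fourier basis is $e_k^i(\omega)=e^{\ii k\cdot\omega}e^i$, where $k\in\Z^2$ and $e^1,\ldots,e^d$ is the standard basis of $\R^d$. For $s\in\R^2$ put
\[
r(s)=(1-|s|^2)_+^2,\qquad c(s)=\frac2\pi(1-|s|^2)_+.
\]
The gradient of $r$ is bounded and Lipschitz, and
\begin{equation}\label{eq:rc}
\nabla r(s)=-2\pi s\,c(s).
\end{equation}
Fix an integer $L\ge1$. Let $R$ and $C$ be the operators that multiply the $k$th Fourier coefficient by $r(k/L)$ and by $L^{-2}c(k/L)$ respectively. Their range is the space $\HH_L$ of real trigonometric polynomials with frequencies $|k|<L$. There are at most $4L^2$ such frequencies. Let $\psi$ be the centered Gaussian element of $\HH_L$ with covariance operator $C$. Note that
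\[
0\le R\le1,\qquad\|C\|\le L^{-2},\qquad\E\|\psi\|^2\le3d.
\]
For a convex Lipschitz function $U:\R^d\to\R$ and $f\in\HH_L$, define
\[
\M_U(f)=\min_{z\in\HH_L}\Big\{\int_{\mathbb T}U\big(f-R^{1/2}z\big)+\frac12\|z\|^2\Big\}.
\]
This quantity is nondecreasing in $U$ for every $f$.

\begin{Theorem}[Dimensional reduction]\label{thm:red}
There is an absolute constant $C_0$ such that for every convex $\Lambda$-Lipschitz $U:\R^d\to\R$ with $\Lambda\ge1$,
\[
\Big|\E\M_U(\psi)+\log\E e^{-U(g)}\Big|\le C_0\,d\Lambda^2L^{-1/4},\qquad\Var\M_U(\psi)\le\Lambda^2L^{-2}.
\]
\end{Theorem}

We will show that the two quantities being compared solve nearly the same Hamilton--Jacobi equation.

\subsection{A Ward identity}

Suppose for now that $U$ is smooth, that its derivatives of every positive order are bounded, and that $0\le\nabla^2U\le\lambda$ with $\lambda\ge1$. For $t\in[0,1]$ let $\M_t(f)$ be defined as $\M_U(f)$, with $tR$ in place of $R$. The objective is strongly convex in $z$. So for $t>0$ its minimizer is unique and, by the implicit function theorem, smooth in $(t,f)$. The minimizer is $z=\sqrt t\,R^{1/2}Y$, where
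\begin{equation}\label{eq:EL}
Y=\nabla U(\phi),\qquad\phi=f-tRY.
\end{equation}
Let $H$ be the operator of pointwise multiplication by $\nabla^2U(\phi)$. Differentiating~\eqref{eq:EL} in $f$ gives $(1+tHR)\,\delta Y=H\,\delta f$. That is, $\delta Y=S\,\delta f$, where
\begin{equation}\label{eq:S}
S=H^{1/2}\big(1+tH^{1/2}RH^{1/2}\big)^{-1}H^{1/2},\qquad0\le S\le\lambda.
\end{equation}
Primes will denote derivatives with respect to $f\in\HH_L$. By the envelope theorem,
\begin{equation}\label{eq:env}
\M_t'[h]=\ip{Y}{h},\qquad\M_t''[h,h]=\ip{h}{Sh},\qquad\partial_t\M_t=-\tfrac12\ip{Y}{RY}.
\end{equation}

Now take $f=a+\sqrt t\,\psi$, with a constant $a\in\R^d$. For $s\in\R^2$ let $R_s$ multiply the $k$th Fourier coefficient by $r(s+k/L)$. Define $S_s$ by~\eqref{eq:S} with $R_s$ in place of $R$ and \emph{the same} $H$. Set
\[
X(s)=\E\sum_{i=1}^d\ip{e_0^i}{S_se_0^i},\qquad Q(k)=\E\sum_{i=1}^d\big|\ip{e_k^i}{Y}\big|^2.
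\]
Multiplication by $e^{\ii k\cdot\omega}$ commutes with $H$ and conjugates $R_s$ to $R_{s+k/L}$. Therefore
\begin{equation}\label{eq:shift}
X(s+k/L)=\E\sum_i\ip{e_k^i}{S_se_k^i}.
\end{equation}
Also $0\le S_s\le\lambda$ and
\begin{equation}\label{eq:dS}
\partial_{s_j}S_s=-t\,S_s(\partial_{s_j}R_s)S_s.
\end{equation}
It follows that $X$, $\nabla X$ and the Lipschitz constant of $\nabla X$ are all $O(d\lambda^3)$. All implied constants in this section are absolute.

\begin{Proposition}\label{prop:ward}
For every $k\in\Z^2$, $\nabla X(k/L)=2\pi L\,k\,Q(k)$.
\end{Proposition}

\begin{proof}
Fix $e=e_k^i$ and regard $B=\ip{e}{Y}$ as a function of $f$. Its first and second derivatives are bounded, and $B'[h]=\ip{e}{Sh}$. Translating $f$ on the torus translates $Y$. Writing $\partial_j$ for the derivative in the $j$th direction of the torus, we obtain
\[
\ii k_jB=B'[\partial_jf]=\sqrt t\,B'[\partial_j\psi].
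\]
Write $\psi=\sum_l\gamma_lv_l$, where the $\gamma_l$ are independent standard Gaussians and the $v_l\in\HH_L$ satisfy $\sum_lv_l\ip{v_l}{\cdot}=C$. Multiply the last display by $\overline B$ and integrate by parts in each $\gamma_l$:
\[
\ii k_j\E|B|^2=t\,\E\sum_l\overline{B'[v_l]}\,B'[\partial_jv_l]+t\,\E\Big[\overline B\sum_lB''[v_l,\partial_jv_l]\Big].
\]
The last sum is zero, because it pairs the symmetric form $B''$ with the antisymmetric operator $\partial_jC$. The first sum is $\ip{e}{S\,\partial_jC\,Se}$. Summing over $i$ gives
\begin{equation}\label{eq:ibp}
\ii k_jQ(k)=t\,\E\sum_i\ip{e_k^i}{S\,\partial_jC\,Se_k^i}.
\end{equation}
On the other hand, \eqref{eq:rc} says that $\partial_{s_j}R_s|_{s=0}=2\pi\ii L\,\partial_jC$. By~\eqref{eq:shift} and~\eqref{eq:dS}, $\partial_{s_j}X(k/L)$ is therefore $-2\pi\ii L$ times the right-hand side of~\eqref{eq:ibp}. This equals $2\pi Lk_jQ(k)$.
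\end{proof}

\subsection{Proof of Theorem~\ref{thm:red}}

We keep the smoothness assumptions and put $u(t,a)=\E\M_t(a+\sqrt t\,\psi)$. This function is continuous on $[0,1]\times\R^d$, and $u(0,a)=U(a)$.

\begin{Lemma}\label{lem:HJ}
For $0<t\le1$ and $a\in\R^d$, $\ \partial_tu=\frac12\Delta_au-\frac12|\nabla_au|^2+O(d\lambda^3/L)$.
\end{Lemma}

\begin{proof}
By~\eqref{eq:env}, Gaussian integration by parts and~\eqref{eq:shift},
\begin{equation}\label{eq:dt}
2\partial_tu=\E\tr(CS)-\E\ip{Y}{RY}=\sum_kL^{-2}c(k/L)X(k/L)-\sum_kr(k/L)Q(k).
\end{equation}
The function $cX$ is $O(d\lambda^3)$-Lipschitz and supported in the unit disc. So the first sum is $\int cX+O(d\lambda^3/L)$. Using~\eqref{eq:rc} and integrating by parts along rays from the origin, we find
\[
\int_{\R^2}cX=X(0)+\int_{\R^2}\Theta,\qquad\text{where}\quad\Theta(s)=\frac{r(s)\;s\cdot\nabla X(s)}{2\pi|s|^2}.
\]
Proposition~\ref{prop:ward} with $k=0$ gives $\nabla X(0)=0$, so $|\nabla X(s)|=O(d\lambda^3|s|)$. Hence $\Theta=O(d\lambda^3)$, and the local Lipschitz constant of $\Theta$ at $s$ is $O(d\lambda^3/|s|)$.

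Tile the plane by squares of side $1/L$ centered at the points $k/L$. The central square contributes $O(d\lambda^3/L^2)$ to $\int\Theta$. On any other square, the integral differs from $L^{-2}\Theta(k/L)$ by $O(d\lambda^3/(L^2|k|))$. Only $|k|\le2L$ matters, so these errors sum to $O(d\lambda^3/L)$. For $k\ne0$, Proposition~\ref{prop:ward} gives
\[
L^{-2}\Theta(k/L)=r(k/L)Q(k).
\]
Thus all nonzero frequencies cancel in~\eqref{eq:dt}, and
\[
2\partial_tu=X(0)-Q(0)+O(d\lambda^3/L).
\]
By~\eqref{eq:env}, $\Delta_au=X(0)$ and $\partial_{a_i}u=\E\ip{e_0^i}{Y}$. Finally, the Gaussian Poincar\'e inequality gives
\[
0\le Q(0)-|\nabla_au|^2=\sum_i\Var\ip{e_0^i}{Y}\le d\lambda^2L^{-2}.\qedhere
\]
\end{proof}

Let $Z(t)=\E\exp\big(-u(t,\sqrt{1-t}\,g)\big)$. The derivatives of $u$ appearing in Lemma~\ref{lem:HJ} are bounded, so for $0<t<1$ we may differentiate under the expectation:
\[
\frac{dZ}{dt}=-\E\Big[e^{-u}\Big(\partial_tu-\tfrac12\Delta_au+\tfrac12|\nabla_au|^2\Big)\Big]=O(d\lambda^3/L)\,Z(t).
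\]
Since $Z(0)=\E e^{-U(g)}$ and $Z(1)=\exp(-\E\M_U(\psi))$, we get
\begin{equation}\label{eq:smooth}
\E\M_U(\psi)+\log\E e^{-U(g)}=O(d\lambda^3/L).
\end{equation}

Now let $U$ be any convex $\Lambda$-Lipschitz function. The function $y\mapsto\E U(y+\Lambda g/\lambda)$ satisfies the smoothness assumptions, has Hessian between $0$ and $\lambda$, and is uniformly within $\Lambda^2\sqrt d/\lambda$ of $U$. Both terms on the left of~\eqref{eq:smooth} are $1$-Lipschitz in $U$ for the uniform norm. Taking $\lambda=L^{1/4}$ proves the first assertion of the theorem. The second follows from the Gaussian Poincar\'e inequality, because $\M_U$ is $\Lambda$-Lipschitz on $\HH_L$. \qed

\section{Certifying log-concave integrals. Proof of Theorem~\ref{thm:int}}\label{sec:int}

\subsection{Labelings}

Let $U(y)=\max_w(\ip{a_w}{y}+b_w)$ with $|a_w|\le\Lambda$. Divide the torus into $N^2$ equal squares. A \emph{labeling} $\mathbf w$ assigns an index $w$ to each square. Let $Y_{\mathbf w}$ and $b_{\mathbf w}$ be the step functions equal to $a_w$ and $b_w$ on a square labeled $w$. The \emph{score} of the labeling is
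\[
D(\mathbf w;\psi)=\ip{Y_{\mathbf w}}{\psi}+\int_{\mathbb T}b_{\mathbf w}-\frac12\ip{Y_{\mathbf w}}{RY_{\mathbf w}}.
\]
It depends on $Y_{\mathbf w}$ only through the Fourier coefficients with $|k|<L$, so it can be computed in polynomial time.

\begin{Lemma}\label{lem:dual}
For every $\psi\in\HH_L$,
\[
0\le\M_U(\psi)-\max_{\mathbf w}D(\mathbf w;\psi)\le\frac{8\Lambda^2L^2}{N^2}+\frac{2\Lambda L(\|\psi\|+\Lambda)}{N}.
\]
\end{Lemma}

\begin{proof}
Write $Y=Y_{\mathbf w}$. For every labeling and every $z$,
\[
\int U(\psi-R^{1/2}z)+\tfrac12\|z\|^2\ge\ip{Y}{\psi}+\int b_{\mathbf w}-\ip{R^{1/2}Y}{z}+\tfrac12\|z\|^2\ge D(\mathbf w;\psi).
\]
This is the first inequality.

For the second, let $\mathbf w$ maximize the score. Put $\phi=\psi-RY$, and let $\bar\phi$ be the step function obtained by averaging $\phi$ over each square. Change the label of one square from $w$ to $w'$, and let $h$ be the resulting change in $Y$. The score changes by
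\[
N^{-2}\big(\ip{a_{w'}-a_w}{\bar\phi}+b_{w'}-b_w\big)-\tfrac12\ip{h}{Rh}\le0,
\]
where $\bar\phi$ is evaluated on that square. Each Fourier coefficient of $h$ has norm at most $2\Lambda/N^2$, so $\ip{h}{Rh}\le16\Lambda^2L^2/N^4$. Maximizing over $w'$ and summing over the squares, we obtain
\[
\int U(\bar\phi)\le\ip{Y}{\phi}+\int b_{\mathbf w}+\frac{8\Lambda^2L^2}{N^2}.
\]
The Poincar\'e inequality on squares of side $2\pi/N$, together with $\phi\in\HH_L$, gives
\[
\|\phi-\bar\phi\|\le\frac2N\|\nabla\phi\|\le\frac{2L}{N}\big(\|\psi\|+\Lambda\big).
\]
Now take $z=R^{1/2}Y$ in the definition of $\M_U$. Then
\[
\M_U(\psi)\le\int U(\bar\phi)+\Lambda\|\phi-\bar\phi\|+\tfrac12\ip{Y}{RY}.
\]
The claim follows, since $\ip{Y}{\phi}+\int b_{\mathbf w}+\frac12\ip{Y}{RY}=D(\mathbf w;\psi)$.
\end{proof}

\subsection{Integrals. Proof of part (a)}

The protocol has two messages. Arthur sends $\psi$, and Merlin replies with a labeling $\mathbf w$. Arthur accepts if $D(\mathbf w;\psi)\ge-s-\epsilon/2$.

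By Theorem~\ref{thm:red} and Chebyshev's inequality, we can choose $L$ polynomial in $d,\Lambda,1/\epsilon$ so that $\M_U(\psi)$ is within $\epsilon/8$ of $-\log\E e^{-U(g)}$ with probability at least $0.99$. Also $\|\psi\|\le20\sqrt d$ with probability at least $0.99$. Choose a polynomial $N$ that makes the error in Lemma~\ref{lem:dual} at most $\epsilon/8$ on this event. Then with probability at least $0.98$,
\[
\Big|\max_{\mathbf w}D(\mathbf w;\psi)+\log\E e^{-U(g)}\Big|\le\epsilon/4.
\]
In that case some labeling scores at least $-s-\epsilon/4$ on a yes-instance, and every labeling scores at most $-s-3\epsilon/4$ on a no-instance. \qed

\subsection{Volumes. Proof of part (b)}

Merlin first sends an invertible rational affine map $A$, and at most $2d^2$ constraints of $K$ which imply $AK\subset[-2,2]^d$. Arthur checks the implication by linear programming.

An honest Merlin takes a simplex of maximum volume spanned by vertices $v_0,\ldots,v_d$ of $K$. These have polynomial bit length by Cramer's rule. By maximality, the barycentric coordinates $t_0,\ldots,t_d$ of any point of $K$ lie in $[-1,1]$. He lets $A$ map a point to $(t_i-\frac1{2d})_{1\le i\le d}$. Then $AK\subset[-2,2]^d$, and by duality each of these $2d$ inequalities follows from $d$ constraints. Moreover $AK$ contains the ball of radius $1/(2d)$ about $0$.

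Put $\eta=\epsilon/(4d)$, $\ell=16d/\epsilon$, $K'=\eta AK$ and $s'=\eta^d|\det A|\,s$. Write the constraints of $K'$ as $\ip{a_w}{y}\le b_w$, and define the succinct function
\[
U(y)=\ell\,\max\Big(0,\ \max_w\big(\ip{a_w}{y}/b_w-1\big)\Big).
\]
The inner maximum is over those $w$ with $b_w>0$ and $|a_w|/b_w\le2d/\eta$, so the slopes are polynomially bounded. Let $I=\int e^{-U(y)-|y|^2/2}\,dy$.

Whatever Merlin sent, $U$ vanishes on $K'$ and $|y|^2/2\le\epsilon/8$ there. So $\vol K\ge(1+\epsilon)s$ implies $\log I\ge\log s'+\epsilon/2$. If Merlin is honest, then every nontrivial constraint appears in the maximum, and $\{U\le t\}=(1+t/\ell)K'$ for $t\ge0$. Hence
\[
I\le\int e^{-U}=\vol K'\int_0^\infty(1+t/\ell)^de^{-t}\,dt\le\frac{\vol K'}{1-d/\ell}.
\]
So $\vol K\le s$ implies $\log I\le\log s'+\epsilon/8$. Since $I=(2\pi)^{d/2}\E e^{-U(g)}$, part (a) separates the two cases. \qed

\section{Decision networks with log-concave rewards}\label{sec:net}

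\subsection{From networks to integrals}

We need three lemmas. The first turns an exponential moment of $J_\beta$ into a log-concave integral. The other two bring this integral to the form required by Theorem~\ref{thm:int}.

\begin{Lemma}\label{lem:gauge}
For $0<\theta\le\beta<\infty$,
\[
\E e^{\theta J_\beta}=T^n\,\E\exp\big(\beta F(0;\xi)-(\beta-\theta)J_\beta(\xi)\big).
\]
\end{Lemma}

\begin{proof}
Add solutions coordinatewise modulo $T$. For each $y\in\chi^V$ there is a linear map $\Pi_y$ with $F(x+y;\xi)=F(x;\Pi_y\xi)$ for all $x$. It permutes the entries within each table and changes the signs of some spin variables, so it preserves the law of $\xi$. It also preserves $J_\beta$. Therefore all $T^n$ terms of
\[
\E e^{\theta J_\beta}=\sum_y\E\Big[e^{\beta F(y;\xi)-\beta J_\beta}\,e^{\theta J_\beta}\Big]
\]
are equal to the term $y=0$.
\end{proof}

The convex function $J_\beta$ has a positive coefficient on the left and a nonpositive one on the right. This is why lower bounds on $J_\beta$, which Merlin can supply, give an upper bound on its mean.

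The next lemma uses hashing to replace a sum by a maximum, as in~\cite{GS,EGSS}. We need the approximation to hold for all $\xi$ at once.

\begin{Lemma}\label{lem:hash}
Given $\G$, $1\le\beta<\infty$ and $\eta>0$, Arthur can sample, in time polynomial in the input length and $1/\eta$, a succinct function $\hat J$ with slopes in $[-1,1]^d$ such that $\sup_\xi|\hat J(\xi)-J_\beta(\xi)|\le\eta$ with probability at least $0.99$.
\end{Lemma}

\begin{proof}
For an $m$-tuple of solutions $\mathbf x=(x^1,\ldots,x^m)$, call $\tau(\mathbf x)=\sum_j\alpha(x^j)$ its type. There are at most $\Gamma=(m+1)^d$ types. Let $N_\tau$ be the number of tuples of type $\tau$. Then
\begin{equation}\label{eq:types}
e^{m\beta J_\beta(\xi)}=\sum_\tau N_\tau e^{\beta\ip{\tau}{\xi}}.
\end{equation}
Arthur picks a pairwise independent hash function from tuples to binary strings of length $\lceil mn\log_2T\rceil$. Let $\nu(\mathbf x)$ be the number of leading zeros in the hash of $\mathbf x$. For a fixed type and $\kappa\ge1$, the union bound and Chebyshev's inequality give
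\[
\pr\Big(\big|\max_{\tau(\mathbf x)=\tau}\nu(\mathbf x)-\log_2N_\tau\big|>\kappa\Big)\le2^{-\kappa}+2^{1-\kappa}.
\]
With $\kappa=\lceil\log_2(300\Gamma)\rceil$, no such deviation occurs for any type with probability at least $0.99$. Define
\[
\hat J(\xi)=\frac1m\max_{\mathbf x}\Big(\ip{\tau(\mathbf x)}{\xi}+\frac{\nu(\mathbf x)\log2}{\beta}\Big).
\]
The sum in~\eqref{eq:types} is within a factor $\Gamma$ of its largest term. On the event above we thus have $|\hat J-J_\beta|\le(\log\Gamma+\kappa)/m$ everywhere. A polynomial $m$ makes this at most $\eta/2$, which leaves room to replace $\log2$ by a rational.
\end{proof}

\begin{Lemma}\label{lem:law}
Let $p$ satisfy Assumption~\ref{asm}. For large integers $\ell$ one can compute, in time polynomial in $\ell$, a convex piecewise linear $\ell^2$-Lipschitz function $W$ with the following properties. The density $p'(y)\propto\exp(-W(y)-y^2/2\ell^2)$ can be coupled with $p$ so that $\E|\xi_1-\xi_1'|=O(\ell^{-1/3})$, and $p'$ is symmetric if $p$ is. Moreover $\zeta=\E e^{-W(\ell g_1)}$ can be computed to any inverse polynomial relative error in polynomial time.
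\end{Lemma}

\begin{proof}
Constants here depend on $p$, which is bounded and unimodal and has exponentially decaying tails. Evaluate $p$ to precision $\ell^{-3}$ on the grid $\ell^{-1}\Z\cap[-\ell,\ell]$. Let $I$ be the convex hull of the grid points where the result is at least $1/\ell$. Then $I$ lies within $O(\log\ell)$ of the origin, $p\ge1/(2\ell)$ on $I$, and $p\le2/\ell$ at distance more than $1/\ell$ from $I$.

At each grid point of $I$ compute a rational upper bound on $-\log p$ with error at most $1/\ell$. Let $W$ be the lower convex envelope of these values on $I$. Its slopes are $O(\ell\log\ell)$, so it stays convex when extended with slope $-\ell^2$ to the left and $\ell^2$ to the right. If $p$ is symmetric, use the same computed values at $y$ and $-y$.

On each grid cell of $I$, convexity gives $e^{-1/\ell}\min_{\rm cell}p\le e^{-W}\le p$. As $p$ has bounded variation, $\int_I|p-e^{-W}|=O(1/\ell)$. Outside $I$, both $p$ and $e^{-W}$ have mass $O(\ell^{-1}\log\ell)$. Both functions have bounded second moments, so the Gaussian factor and the normalization keep the total variation distance at $O(\ell^{-1}\log\ell)$. The maximal coupling and the Cauchy--Schwarz inequality give the stated bound. Finally $\zeta$ is of order $1/\ell$, so a Riemann sum with polynomially many terms approximates it.
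\end{proof}

\subsection{The expected optimum. Proof of Theorem~\ref{thm:value}}

Let $\mu=\E J_\beta$. First replace $\beta$ by $\min(\beta,\lceil16n\log T/\epsilon\rceil)$. By~\eqref{eq:basic}, this changes $J_\beta$ by at most $\epsilon/16$. Next replace $p$ by $p'$, with $\ell$ a polynomial large enough that $\E|\xi_1-\xi_1'|\le\epsilon/(16d)$. Write $\E'$ for expectation under $p'$, and let $\mu'=\E'J_\beta$ for the new $\beta$. Then $|\mu-\mu'|\le\epsilon/8$.

\paragraph{Upper bounds.}
We use the following standard consequence of the Bakry--\'Emery criterion and the Herbst argument~\cite[Chapter 5]{Led}. If $\xi$ has a density proportional to $e^{-|y|^2/2\ell^2}$ times a log-concave function, and $f$ is $K$-Lipschitz, then $\log\E e^{\theta(f(\xi)-\E f(\xi))}\le\theta^2\ell^2K^2/2$. The function $J_\beta$ is $\sqrt d$-Lipschitz. With $\theta=\epsilon/(8\ell^2d)$, this bound and Jensen's inequality give
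\begin{equation}\label{eq:mgf}
\theta\mu'\le\log\E'e^{\theta J_\beta}\le\theta\mu'+\theta\epsilon/16.
\end{equation}
Arthur samples $\hat J$ from Lemma~\ref{lem:hash} with $\eta=\theta\epsilon/(16\beta)$, and forms
\[
U(y)=(\beta-\theta)\hat J(\ell y)-\beta F(0;\ell y)+\sum_{i=1}^dW(\ell y_i).
\]
Since $\theta\le1\le\beta$, this is a succinct convex function. Its slopes have norm at most $\ell\sqrt d\,(2\beta+\ell^2)$. Put
\[
I=n\log T-d\log\zeta+\log\E e^{-U(g)}.
\]
Apply Lemma~\ref{lem:gauge} to $p'$ and substitute $\xi=\ell y$. This shows that $I$ would equal $\log\E'e^{\theta J_\beta}$ if $\hat J$ were exactly $J_\beta$. On the event of Lemma~\ref{lem:hash} the two differ by at most $\beta\eta=\theta\epsilon/16$. Together with~\eqref{eq:mgf}, this gives $|I-\theta\mu|\le\theta\epsilon/4$.

Thus $\mu\le s$ implies $I\le\theta(s+\epsilon/4)$, and $\mu\ge s+\epsilon$ implies $I\ge\theta(s+3\epsilon/4)$. The gap is inverse polynomial. Arthur computes the first two terms of $I$ himself and runs the protocol of Theorem~\ref{thm:int}(a) on the third.

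\paragraph{Lower bounds.}
Arthur samples $\hat J$ with $\eta=\epsilon/8$, and polynomially many independent reward vectors from $p'$. For each of them Merlin names one of the affine functions defining $\hat J$. Arthur accepts if the average of their values is at least $s+\epsilon/2$. By~\eqref{eq:basic} and Chebyshev's inequality, with probability at least $0.9$ the largest average Merlin can achieve is within $\epsilon/4$ of $\mu'$, and so within $3\epsilon/8$ of $\mu$. \qed

\subsection{Exact optimization. Proof of Theorem~\ref{thm:exact}}

Merlin cannot overstate the optimum of any instance. If the average of his values matches a certified mean, he cannot understate many of them. This is the counting argument of~\cite{FF}. We combine it with the usual isolation lemma (see~\cite{BV}). Call an instance \emph{$\gamma$-isolated} if every non-optimal solution has reward less than $J-\gamma$.

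\begin{Lemma}\label{lem:iso}
A network of size at most $m$ with scales at least $1/m$ is $\gamma$-isolated with probability at least $1-2m^2\gamma\|p\|_\infty$.
\end{Lemma}

\begin{proof}
Suppose $x^*$ is optimal and $J-\gamma\le F(x)<J$. Then $\alpha_i(x)\ne\alpha_i(x^*)$ for some $i$. So the best rewards attainable with each of the two values of $\alpha_i$ differ by at most $\gamma$. Given the other coordinates of $\xi$, this difference is an affine function of $\xi_i$ with slope at least $1/m$ in absolute value. It lies in $[-\gamma,\gamma]$ with probability at most $2m\gamma\|p\|_\infty$. Now sum over the $d\le m$ coordinates.
\end{proof}

Choose $\gamma$ so that the failure probability in Lemma~\ref{lem:iso} is at most $\delta^2/6$, and let $\eta=\delta\gamma/10$. Let $F^{(j)}$ and $J^{(j)}$ denote the reward and the optimum of the $j$th instance.

Merlin sends solutions $x_j$ and numbers $s_j$. He proves each claim $\E J^{(j)}\le s_j$ by Theorem~\ref{thm:value}, with accuracy $\eta$ and error probability $\delta/(3M)$. These proofs run in parallel. Arthur accepts if they all succeed and
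\[
\frac1M\sum_j\big(s_j-F^{(j)}(x_j)\big)\le3\eta.
\]

By~\eqref{eq:basic}, if $M\ge3m\Var(\xi_1)/(\delta\eta^2)$, then the average of $J^{(j)}-\E J^{(j)}$ lies in $[-\eta,\eta]$ with probability at least $1-\delta/3$. An honest Merlin takes $s_j\in[\E J^{(j)},\E J^{(j)}+\eta]$, which proves (a).

For (b), exclude three events, each of probability at most $\delta/3$. The first is that the average above is outside $[-\eta,\eta]$. The second is that some proof succeeds although $\E J^{(j)}\ge s_j+\eta$. The third is that more than $\delta M/2$ instances are not $\gamma$-isolated; its probability is bounded by Markov's inequality. Outside these events, acceptance implies
\[
\frac1M\sum_j\big(J^{(j)}-F^{(j)}(x_j)\big)\le5\eta.
\]
Every term is nonnegative, and a non-optimal solution of an isolated instance contributes more than $\gamma$. So there are at most $5\eta M/\gamma=\delta M/2$ such solutions, and at most $\delta M$ non-optimal solutions in all. \qed

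\subsection{Reductions. Proof of Corollary~\ref{cor:barrier}}

In each case we give an Arthur--Merlin protocol for unsatisfiability. We may assume that the algorithm makes at most $k$ queries and errs with probability at most $1/20$.

(a) Let $K=60k$. Consider the random oracle that answers a query with true value $\mu$ by the largest point of $\epsilon(\tau+\Z)$ not exceeding $\mu$. Here $\tau$ is uniform on $\{0,1/K,\ldots,(K-1)/K\}$, independently for distinct queries. Every realization is a valid oracle, so the algorithm errs with probability at most $1/20$ when it uses this one.

Arthur sends the coins of the algorithm and the shifts for its successive distinct queries. Merlin sends the answers, and Arthur replays the algorithm with them. For each answer $v$, Arthur checks that $v\in\epsilon(\tau+\Z)$, and Merlin proves
\[
v+\epsilon/K\le\mu\le v+\epsilon-\epsilon/K,
\]
using both directions of Theorem~\ref{thm:value} with accuracy $\epsilon/K$. A false answer has $\mu<v$ or $\mu\ge v+\epsilon$, and is rejected except with exponentially small probability. In the honest run each new query is independent of its own shift. So the displayed inequalities hold for all queries with probability at least $1-3k/K=0.95$. Arthur accepts if all checks pass and the algorithm reports that the formula is unsatisfiable.

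(b) Almost surely all optimal solutions of an instance have the same vector $\alpha(x)$. Given one of them, Arthur can compute the lexicographically first: table terms fix the actions of their nodes, and spin terms impose linear equations modulo $2$. We use the oracle that returns this solution.

Pad with dummy queries so that there are exactly $k$. Arthur publicly starts $M$ independent runs of the algorithm. For each $j\le k$, conditionally on the networks in the $j$th queries of these runs, their rewards are independent with law $p$. Apply Theorem~\ref{thm:exact} to each of these $k$ batches, with $\delta=1/(20k)$. Except with probability $1/20$, either Arthur rejects or at most $M/20$ runs receive a wrong answer. An honest Merlin is rejected with probability at most $1/20$. Arthur completes the runs and takes the majority decision. \qed

\section{Failure of correlation decay and hardness}\label{sec:neg}

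\subsection{Gaussian distribution. Proof of Theorem~\ref{thm:nodecay}}

Let $b=\Delta-1$, and let $B,B'$ be the two solutions of~\eqref{eq:cav}. We use three facts about $\mu_{uv}$.
\begin{itemize}
\item It has constant slope $1$ or $-1$ between its breakpoints $\Phi_{uv}(1,0)-\Phi_{uv}(1,1)$ and $\Phi_{uv}(0,0)-\Phi_{uv}(0,1)$. This interval contains $[-2,2]$ with some probability $c_0>0$.
\item Exchanging the two rows of the table replaces $\mu_{uv}$ by $-\mu_{uv}$.
\item $|\mu_{uv}|\le\max_y|\Phi_{uv}(1,y)-\Phi_{uv}(0,y)|$, and the right-hand side has second moment at most $4$.
\end{itemize}

Let $\pi_h=\pr(|\mu_{uv}(B_v)-\mu_{uv}(B_v')|\ge1)$ for $v$ at height $h$ above the leaves. We show by induction that $\pi_h\ge1/b$. We have $\pi_0\ge c_0$. This is at least $1/b$ for small $c$, because the hypothesis forces $\Delta\ge100/c^2$.

Suppose $\pi_h\ge1/b$, and let $u$ have height $h+1$. The difference $B_u-B'_u$ is a sum of $b$ independent symmetric variables. By L\'evy's inequality,
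\begin{equation}\label{eq:levy}
\pr(|B_u-B_u'|\ge1)\ge\tfrac12\big(1-(1-1/b)^b\big)>0.3.
\end{equation}
By Chebyshev's inequality, $|\sum_v\mu_{uv}(B_v)|>\sigma$ has probability at most $4b/\sigma^2\le0.04$. So with probability at least $1/4$, this sum is at most $\sigma$ in absolute value and $|B_u-B_u'|\ge1$.

This event does not depend on the node reward at $u$. Given the event, that reward puts $B_u$ in $[-1,1]$ with probability at least $c_1/\sigma$, for an absolute constant $c_1>0$. Independently, the function $\mu$ on the edge above $u$ has constant slope $\pm1$ on $[-2,2]$ with probability $c_0$. Hence $\pi_{h+1}\ge c_0c_1/(4\sigma)$, which is at least $1/b$ if $c\le c_0c_1/8$. This completes the induction, and~\eqref{eq:levy} at the root proves the theorem. \qed

\subsection{Hardness result. Proof of Theorem~\ref{thm:hard}}

For a graph $G$, let $\rho(G)$ be the largest number of edges in a subgraph whose components have at most two edges each. Take $T$ to be a fifth power and $q=T^{-7/5}$.

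\begin{Lemma}\label{lem:bern}
If $G$ has maximum degree $\Delta$, then $|\E J-\rho(G)|=O(\Delta^3T^{-1/5}n)$.
\end{Lemma}

\begin{proof}
Call a set of edges satisfiable if some solution gives reward $1$ on all of them. A connected set of three edges has at most four nodes, so it is satisfiable with probability at most $T^4q^3=T^{-1/5}$. There are $O(\Delta^3n)$ such sets. From the edges rewarded by an optimal solution, delete those lying in a satisfiable connected triple. The remaining components have at most two edges. This gives the upper bound on $\E J$.

For the lower bound, consider a path with two edges. For each action of the middle node, both edges can be rewarded with probability $(1-(1-q)^T)^2\ge T^{-4/5}/4$. These events are independent for the $T$ actions. So the path fails to be satisfiable with probability at most $\exp(-T^{1/5}/4)$, and the same bound holds for a single edge. Apply this to each component of a subgraph attaining $\rho(G)$.
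\end{proof}

It remains to show that $\rho$ is hard to approximate. We use the following theorem of Petrank~\cite{Pet}. There are constants $B$ and $\delta>0$ such that, for instances of three-dimensional matching in which each element lies in at most $B$ triples, it is NP-hard to distinguish those with a perfect matching from those in which every matching leaves at least a fraction $\delta$ of the elements uncovered.

We apply a standard gadget for packing paths (compare~\cite{KH}). Given an instance with $m$ elements, create a node for each element. For each triple $(a_1,a_2,a_3)$ add nine nodes $u_i,v_i,w_i$, $1\le i\le3$, with edges $u_1u_2$, $u_2u_3$ and $u_iv_i$, $v_iw_i$, $v_ia_i$. The resulting graph $G$ has maximum degree at most $\Delta=\max(3,B)$ and has $n\le(1+3B)m$ nodes.

Consider a family of disjoint two-edge paths that covers all nine nodes of a gadget. The leaf $w_i$ is covered by $w_iv_iu_i$ or by $w_iv_ia_i$. If the second case occurs for some $i$, then $u_i$ must be covered by $u_1u_2u_3$, so the second case occurs for all $i$. Thus a fully covered gadget takes either all three of its elements or none, and both options are available.

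A perfect matching therefore gives $\rho(G)=2n/3$. Conversely, suppose the two-edge components of a subgraph attaining $\rho(G)$ leave $k$ nodes uncovered. Then $\rho(G)\le\frac23(n-k)+\frac k2=\frac{2n}3-\frac k6$. The fully covered gadgets yield a matching that misses at most $3k$ elements. On a no-instance we thus have $k\ge\delta m/3$, and
\[
\rho(G)\le\frac{2n}3-\frac{\delta n}{18(1+3B)}.
\]
Choosing $T$ to be a sufficiently large constant in Lemma~\ref{lem:bern} completes the proof. \qed

\section{Conclusion}\label{sec:ccl}

We have shown that i.i.d.\ log-concave rewards remove NP-hardness from decision networks on all graphs, in the senses of Corollary~\ref{cor:barrier} and unless the polynomial hierarchy collapses. The mechanism is a combination of symmetry and convexity, and it continues to work where correlation decay fails. Neither ingredient is enough alone. Exponential weights for independent sets are log-concave but lack the symmetry, and they are NP-hard~\cite{GGW}. Bernoulli tables have the symmetry but no log-concave density, and they are NP-hard by Theorem~\ref{thm:hard}.

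Several questions remain. Theorem~\ref{thm:exact} certifies most instances of a batch, and does not certify a single given instance. Accordingly, we do not exclude reductions to exact optimization that are adaptive or that query atypical rewards. It would be interesting to know whether the expected optimum of a Gaussian network can be approximated in polynomial time, even when good solutions are hard to find. Finally, our method does not locate the computational threshold for models without the symmetry, such as independent sets with exponential weights.

\end{document}
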